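\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\hL}{\mathbb L}
\newcommand{\hh}{\widehat h}
\newcommand{\hu}{\widehat u}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Hyperbolic Aubry sets and exact $1/t$ asymptotics]{Hyperbolic Aubry sets and the exact $1/t$ asymptotics of the Lax--Oleinik semigroup}
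\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lax--Oleinik semigroup, Peierls barrier, Aubry set, hyperbolic set}

\begin{document}

\begin{abstract}
We study the Lax--Oleinik semigroup of a $C^2$ Tonelli Hamiltonian on a closed manifold when the Aubry set is uniformly hyperbolic, possibly with infinitely many orbits. If the manifold is a surface, or if the Aubry set is locally maximal, we prove that $t$ times the uniform error converges, and we find the term of order $1/t$ for every initial datum. The best constant is explicit. For a single periodic orbit, with period $T$ depending on the energy, it equals $T^3/(8|T'|)$. In every dimension at least three, we show that hyperbolicity alone gives no rate of convergence.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Fix a closed connected Riemannian manifold $M$ and a Tonelli Hamiltonian $H\in C^2(T^*M)$. Thus $H$ is superlinear in the fibers and $\partial^2_{pp}H$ is positive definite. If $L$ is the dual Lagrangian, the minimal action and the \emph{Lax--Oleinik semigroup} are
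\[
h_t(y,x)=\min_{\gamma(0)=y,\ \gamma(t)=x}\int_0^tL(\gamma,\dot\gamma)\,ds,
\qquad
T_t^-u(x)=\min_{y\in M}\{u(y)+h_t(y,x)\}.
\]
The semigroup solves $U_t+H(x,d_xU)=0$ in the viscosity sense, with initial datum $u\in C(M)$. Let $c_H$ be the critical value. By a theorem of Fathi \cite{Fa98}, $h_t+c_Ht$ converges uniformly to the Peierls barrier $h$. With $u_\infty=\min_y\{u(y)+h(y,\cdot)\}$ one has
\begin{equation}\label{eq:compare}
\|T_t^-u+c_Ht-u_\infty\|_{C(M)}\le\|h_t+c_Ht-h\|_{C(M\times M)}.
\end{equation}

The speed of convergence depends on the Hamiltonian flow $\phi_t$ near the Aubry set $\cA^*$, which lies in the level $\Sigma=H^{-1}(c_H)$. Iturriaga and S\'anchez-Morgado \cite{IS} obtained an exponential rate when $\cA^*$ consists of hyperbolic fixed points. Wang and Yan \cite{WY} found an example, with one hyperbolic periodic orbit, in which the error is not $o(1/t)$. Chen and Zhu \cite{CZ} then treated all finite unions of hyperbolic fixed points and periodic orbits. They proved that for large $t$
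\begin{equation}\label{eq:CZ}
\|h_t+c_Ht-h\|_{C(M\times M)}\le C/t,
\end{equation}
and that some initial datum has error at least $c/t$ if a periodic orbit is present. Under the same hypothesis, Ni \cite{Ni} found sharp rates for the vanishing discount problem.

A hyperbolic Aubry set can be much larger than this. It may be a lamination, a suspended horseshoe, or the phase space of an Anosov flow. Moreover, the estimates above leave a gap between $c$ and $C$ even for one periodic orbit.

\begin{question}
Does \eqref{eq:CZ} hold for every hyperbolic Aubry set? What is the exact term of order $1/t$?
\end{question}

We show that the first answer is yes precisely when $\dim M\le2$. We compute the term of order $1/t$ in that case, and for locally maximal Aubry sets in all dimensions.

We call $\cA^*$ \emph{hyperbolic} if it is the union of finitely many hyperbolic fixed points and of a compact invariant set $\Lambda$ without fixed points which is uniformly hyperbolic for the flow on $\Sigma$. Either part may be empty. We call $\cA^*$ \emph{locally maximal} if it is the largest invariant subset of one of its neighborhoods in $\Sigma$. Our hypothesis is
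\begin{equation}\label{H}\tag{H}
\cA^*\text{ is hyperbolic, and either $\dim M\le2$ or $\cA^*$ is locally maximal.}
\end{equation}
Under \eqref{H}, the Aubry set has finitely many components $\cA_1^*,\dots,\cA_m^*$ (Proposition \ref{prop:structure}). We attach two numbers to each of them.
\begin{itemize}
\item The \emph{period} $\tau_i$ is the largest $\tau>0$ for which some Lipschitz map $\theta:\cA_i^*\to\R/\tau\Z$ satisfies $\theta\circ\phi_s=\theta+s$. We then put $G_i=\tau_i\Z$. If there is no such $\tau$, we put $\tau_i=0$ and $G_i=\R$.
\item The \emph{shear} $\sigma_i>0$, defined in \eqref{eq:sigma}, is the largest rate at which an increase of energy makes orbits run ahead of those of $\cA_i^*$. For a fixed point we set $\sigma_i=1$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \eqref{H}. Then
\[
\lim_{t\to\infty}t\,\|h_t+c_Ht-h\|_{C(M\times M)}=\kappa:=\max_{1\le i\le m}\frac{\tau_i^2}{8\sigma_i}.
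\]
Moreover, there are $C,\mu>0$ such that $h_t+c_Ht-h\ge-Ce^{-\mu t}$ for all $t\ge1$.
\end{theorem}

The next result describes each individual solution. We use the convention $\dist(t,\emptyset)=\infty$.

\begin{theorem}\label{thm:profile}
Assume \eqref{H} and let $u\in C(M)$.
\begin{enumerate}
\item[\rm(i)] For each $x\in M$ there are closed sets $Z_1,\dots,Z_m\subset\R$, not all empty, with $Z_i+G_i=Z_i$, such that
\[
T_t^-u(x)+c_Ht=u_\infty(x)+\frac1t\,\min_{1\le i\le m}\frac{\dist(t,Z_i)^2}{2\sigma_i}+o\Big(\frac1t\Big).
\]
These sets are given by Definition \ref{def:itinerary}.
\item[\rm(ii)] The limit $\kappa(u)=\lim_{t\to\infty}t\,\|T_t^-u+c_Ht-u_\infty\|_{C(M)}$ exists. It is at most $\kappa$, and it equals $\kappa$ for some $u\in C^\infty(M)$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) The hypothesis of \cite{CZ} implies \eqref{H}, so these theorems contain \cite[Theorems 1.1--1.3]{CZ}. Suppose that $\cA_i^*$ is a periodic orbit, and let $T(E)$ be the period of its continuation to energy $E$. Then
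\[
\frac{\tau_i^2}{8\sigma_i}=\frac{T(c_H)^3}{8\,|T'(c_H)|}.
\]
According to Du, Su and Thieullen \cite{DST}, the Aubry set is a single hyperbolic periodic orbit or fixed point for an open dense set of $C^2$ potentials. The exact asymptotics therefore apply generically.

(b) In the locally maximal case, $G_i$ is the closed group generated by the periods of the closed orbits in $\cA_i^*$. By Bowen's dichotomy \cite{Bo}, the error is then $o(1/t)$ for all data exactly when the flow is topologically mixing on every component.

(c) On a surface, \eqref{H} holds whenever the flow on $\Sigma$ is Anosov. This covers $H=\frac12|p+\omega|^2$ for any smooth metric of negative curvature and any smooth closed non-exact $1$-form $\omega$.
\end{remark}

Local maximality cannot be dropped in any higher dimension.

\begin{theorem}\label{thm:slow}
Let $\dim M\ge3$ and let $\rho(t)\to0$ as $t\to\infty$. There is a $C^\infty$ Tonelli Hamiltonian on $T^*M$ whose Aubry set is hyperbolic and consists of one periodic orbit and one orbit homoclinic to it, such that for $u=0$
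\[
\|T_t^-u+c_Ht-u_\infty\|_{C(M)}\ge\rho(t)\qquad\text{for all large }t.
\]
\end{theorem}

The profile in Theorem \ref{thm:profile} is the counterpart of Lax's sawtooth for periodic solutions of a convex conservation law \cite{Lax}. It arises as follows. Near $\cA_i^*$, travel times at the critical energy are prescribed modulo $G_i$. To absorb a mismatch $\Delta$ in time $t$, a minimizer changes its energy by about $\Delta/(\sigma_it)$, and this costs $\Delta^2/(2\sigma_it)$.

Several of our tools come from earlier work. We normalize the Lagrangian as in \cite{SM,CZ}. Cutting and reconnecting minimizers near the Aubry set is the method of \cite{IS,WY,Ni,CZ}, and a version of Lemma \ref{lem:connect}(i) for finitely many orbits appears in \cite{Ni}. The counting argument on surfaces is a form of the observation of MacKay \cite{Ma} and Fathi \cite{Fa89} that hyperbolic Aubry--Mather sets have dimension zero. The quadratically strict subsolution of \cite{CZ} is replaced here by Proposition \ref{prop:gap}.

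\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:prelim} fixes notation and defines the shear. Section \ref{sec:structure} describes the Aubry set, and is the only place where the two cases of \eqref{H} are treated separately. The action estimates of Section \ref{sec:action} lead to Theorems \ref{thm:main} and \ref{thm:profile} in Section \ref{sec:asymptotics}. Theorem \ref{thm:slow} is proved in Section \ref{sec:slow}.

\section{Preliminaries}\label{sec:prelim}

From now on $c_H=0$. Positive constants $c,C,\mu$ may change from line to line. We write $\pi:T^*M\to M$ for the projection and $X$ for the Hamiltonian vector field. We fix a Riemannian metric on $T^*M$, and $w-z$ means $\exp_z^{-1}w$ for nearby points. An \emph{orbit} is a trajectory of $\phi_t$ defined on some interval.

\subsection{Weak KAM theory}
The facts recalled here can be found in \cite{FaBook,CI}. Let $\cA=\pi\cA^*$. By Bernard \cite{Be}, there is $f\in C^{1,1}(M)$ with $H(x,d_xf)\le0$, the inequality being strict outside $\cA$. Put $\tilde x=(x,d_xf)$, so that $\cA^*=\{\tilde x:x\in\cA\}$. The Lipschitz vector field $\hat v(x)=H_p(\tilde x)$ has a flow $\psi_t$, and $\pi\phi_t=\psi_t\pi$ on $\cA^*$.

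The Lagrangian $\hL=L-df$ is nonnegative and vanishes exactly on the Legendre preimage of $\cA^*$. We denote the $\hL$-action of a curve by $A(\gamma)$. For an orbit $w$ we put
\[
A(w)=A(\pi w),\qquad D_w(s)=d(w(s),\cA^*).
\]
The minimal action and the barrier of $\hL$ are $\hh_t(y,x)=h_t(y,x)+f(y)-f(x)$ and $\hh=\lim\hh_t$. We set $\hh_0(x,x)=0$ and $\hh_0=\infty$ off the diagonal. With $\hu=u-f$ and $\hu_\infty=u_\infty-f$, the error is
\[
\cE_u(t,x):=T_t^-u(x)-u_\infty(x)=\min_y\{\hu(y)+\hh_t(y,x)\}-\hu_\infty(x).
\]

Minimizers of duration at least $1$ lift to orbits in a compact set $\cK=\{H\le E_0\}$, with $E_0>0$. All orbits below lie in $\cK$. For $(x,p)\in\cK$ and $v=H_p(x,p)$, convexity gives $\hL(x,v)\ge c|p-d_xf|^2+|H(\tilde x)|$. Hence
\begin{equation}\label{eq:coercive}
|p-d_xf|^2+|v-\hat v(x)|^2+H(x,p)^2\le C\,\hL(x,v).
\end{equation}
By Gronwall's lemma, every orbit $w$ satisfies
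\begin{align}
\max_{|s|\le n}d\big(\pi w(s),\psi_s\pi w(0)\big)&\le C_n\,A(w|_{[-n,n]})^{1/2},\label{eq:follow}\\
d(w(0),z)&\le C\,d(\pi w(0),\pi z)+C\,A(w|_{[-1,1]})^{1/2},\qquad z\in\cA^*.\label{eq:lift}
\end{align}
To get \eqref{eq:lift}, choose $s\in[-1,1]$ at which $\hL$ is at most its mean, and compare $w(s)$ with $\phi_sz$ using \eqref{eq:coercive} and \eqref{eq:follow}.

The barrier is Lipschitz, satisfies the triangle inequality, and obeys
\begin{align}
\hh(y,x)&\le\hh_s(y,y')+\hh(y',x')+\hh_{s'}(x',x),\label{eq:triangle}\\
\hh(y,x)&=\min_{q\in\cA}\{\hh(y,q)+\hh(q,x)\}.\label{eq:through}
\end{align}
The relation $\hh(x,y)=\hh(y,x)=0$ partitions $\cA$, and hence $\cA^*$, into \emph{static classes}. These are compact, connected and invariant. The flow on $\cA^*$ is chain recurrent, and its orbits have no conjugate points. If $q$ lies in a class $\cA_i\subset\cA$, then $\hh(\cdot,q)$ and $\hh(q,\cdot)$ are nonnegative, semiconcave, and zero on $\cA_i$. Therefore
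\begin{equation}\label{eq:quadratic}
\hh(y,x)\le C\big(d(y,\cA_i)^2+d(x,\cA_i)^2\big).
\end{equation}

\subsection{Hyperbolic dynamics}
Let $T_\Lambda\Sigma=E^s\oplus\R X\oplus E^u$ be the hyperbolic splitting. We use the following standard facts; see \cite{Bo,FH,Pi}.
\begin{enumerate}
\item[(D1)] Let $\cP$ be the return map to a cross-section of $\Lambda$ in $\Sigma$, and let $z\in\Lambda$ lie on the section. There are $\delta>0$ and $\nu<1$, independent of $z$, with the following property. If $d_k:=d(\cP^k\zeta,\cP^kz)\le\delta$ for $-l\le k\le n$, then $d_0\le C(\nu^ld_{-l}+\nu^nd_n)$.
\item[(D2)] The local strong manifolds $W^s_{\rm loc}(z)$ and $W^u_{\rm loc}(z)$ are $C^1$ discs tangent to $E^s$ and $E^u$, and they depend continuously on $z$ in the $C^1$ topology. For nearby $z,z'\in\Lambda$ there is a unique small $\beta$ such that $W^s_{\rm loc}(\phi_\beta z)$ meets $W^u_{\rm loc}(z')$. They meet in one point $[z,z']$, and $|\beta|+d([z,z'],z)\le Cd(z,z')$. The set $\Lambda$ is locally maximal if and only if it contains all these points.
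\item[(D3)] The closing lemma and the Lipschitz shadowing lemma hold near $\Lambda$. If $\Lambda$ is locally maximal, the orbits they produce lie in $\Lambda$, and every chain transitive component has a dense orbit.
\end{enumerate}
If $\Lambda$ is locally maximal, $w\in\Sigma$ and $\rho$ is small, then shadowing and (D1) give
\begin{equation}\label{eq:localmax}
\max_{|s|\le n}d(\phi_sw,\Lambda)\le\rho\quad\Longrightarrow\quad d(w,\Lambda)\le Ce^{-\mu n}\rho .
\end{equation}

\subsection{The shear}
The bundle $E^s\oplus E^u$ is symplectic. Its symplectic orthogonal is an invariant plane bundle over $\Lambda$ which meets $T\Sigma$ in $\R X$. Choose a continuous section $Y$ of this plane bundle with $dH(Y)=1$. Let $\vartheta$ be the $1$-form along $\Lambda$ that vanishes on $E^s\oplus E^u\oplus\R Y$ and satisfies $\vartheta(X)=1$. Since $dH$ is invariant, there is a continuous additive cocycle $a_t$ on $\Lambda$ with
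\begin{equation}\label{eq:cocycle}
D\phi_t\,Y(z)=Y(\phi_tz)+a_t(z)X(\phi_tz),\qquad \phi_t^*\vartheta=\vartheta+a_t\,dH .
\end{equation}
For a class $\cA_i^*\subset\Lambda$ we define
\begin{equation}\label{eq:sigma}
\sigma_i=\lim_{t\to\infty}\frac1t\max_{\cA_i^*}a_t .
\end{equation}
The limit exists by subadditivity. Another choice of $Y$ changes $a_t$ by a bounded amount, so it gives the same $\sigma_i$. Positivity is proved in Lemma \ref{lem:stretch}. For a periodic orbit, differentiating $\phi_{T(E)}z(E)=z(E)$ gives $a_T=-T'$, and so $\sigma_i=-T'/T$.

\section{Hyperbolicity and the Structure of the Aubry Set}\label{sec:structure}

We assume \eqref{H} in Sections \ref{sec:structure}--\ref{sec:asymptotics}. If $\dim M=1$, a hyperbolic Aubry set is automatically locally maximal. So there are two cases to consider: the locally maximal one, and $\dim M=2$.

An \emph{$\eta$-chain} from $z_0$ to $z_k$ consists of points $z_0,\dots,z_k$ of one static class and real times $s_0,\dots,s_{k-1}$ with $d(\phi_{s_j}z_j,z_{j+1})\le\eta$. Its \emph{duration} is $\sum s_j$ and its \emph{size} is $\sum(1+|s_j|)$. It is \emph{positive} if all $s_j\ge0$. A family of $\eta$-chains, indexed by small $\eta$, is \emph{short} if the sizes are at most $C|\log\eta|^C$, with $C$ independent of $\eta$.

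This section proves the following two propositions.

\begin{proposition}\label{prop:structure}
There are finitely many static classes $\cA_1^*,\dots,\cA_m^*$. For each of them there are a closed subgroup $G_i\ne\{0\}$ of $\R$ and a map $\theta_i:\cA_i^*\to\R/G_i$, with $\theta_i\circ\phi_s=\theta_i+s$, such that the following hold.
\begin{enumerate}
\item[\rm(a)] Any two points of $\cA_i^*$ are joined by a positive $\eta$-chain of size at most $C|\log\eta|$.
\item[\rm(b)] If $G_i\ne\R$, then $\theta_i(z')-\theta_i(z)=\vartheta(z'-z)+o(d(z,z'))$ uniformly on $\cA_i^*$.
\item[\rm(c)] Every element of a dense subgroup of $G_i$ is the limit, as $\eta\to0$, of the durations of short closed $\eta$-chains in $\cA_i^*$.
\end{enumerate}
\end{proposition}

This agrees with the notation of the introduction. Indeed, let $\theta:\cA_i^*\to\R/\tau\Z$ be Lipschitz with $\theta\circ\phi_s=\theta+s$. Then every $\eta$-chain from $z$ to $z'$ satisfies
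\begin{equation}\label{eq:duration}
\text{duration}=\theta(z')-\theta(z)+O(\eta\cdot\text{size})\pmod\tau .
\end{equation}
So (c) forces $G_i\subset\tau\Z$, while $\theta_i$ is Lipschitz by (b). We regard elements of $\R/G_i$ as subsets of $\R$.

\begin{proposition}\label{prop:gap}
There is $T_0\ge1$ such that every orbit $w$ satisfies
\[
D_w(0)^2\le\frac14\max_{|s|\le T_0}D_w(s)^2+T_0\,A(w|_{[-T_0,T_0]}).
\]
\end{proposition}

For a fixed point, Proposition \ref{prop:structure} is trivial with $G_i=\R$, so we only consider classes in $\Lambda$. Once the classes are known to be finite in number, they are the components of $\cA^*$ and the flow on each is chain transitive. Note also that two asymptotic orbits of $\cA^*$ lie in the same class, because classes are closed and invariant.

\subsection{Proof of Proposition \ref{prop:structure} in the locally maximal case}
For nearby $z,z'\in\Lambda$, the orbit of $[z,z']\in\Lambda$ is asymptotic to the orbits of both points. So the classes are open in $\Lambda$, and there are finitely many.

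To prove (a), fix a small $\delta$. Any two points of $\cA_i^*$ are joined by a $\delta$-pseudo-orbit of bounded duration. Follow the orbit of $z$ on $(-\infty,n]$, then such a pseudo-orbit to $\phi_{-n}z'$, and then the forward orbit of that point. The shadowing orbit lies in $\cA_i^*$. By (D1) it passes within $Ce^{-\mu n}$ of $z$ and, at most $Cn$ later, within $Ce^{-\mu n}$ of $z'$. Take $n=C|\log\eta|$.

Let $G_i$ be the closed group generated by the periods of the closed orbits in $\cA_i^*$. It is nonzero by the closing lemma. Closed orbits can be run in either direction and joined by chains from (a), each run forth and back. This proves (c).

Suppose that $G_i\neq\R$. Along a dense orbit set $\theta_i(\phi_sz_0)=s$. By the closing lemma this map is well defined and uniformly continuous, so it extends to $\cA_i^*$; this is Liv\v sic's argument. Continuity and equivariance make $\theta_i$ constant on strong stable and unstable sets. Hence $\theta_i(z')-\theta_i(z)$ is the number $\beta$ of (D2). By (D2) we also have $z'-z\in\beta X+E^s+E^u+o(d(z,z'))$, which gives (b). \qed

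\subsection{Proof of Proposition \ref{prop:structure} on surfaces}\label{ss:surface}
\mbox{}

\noindent\textbf{Step 1: a cross-section.} The set $\pi\Lambda$ has empty interior. Otherwise the lift $W$ of its interior would be an invariant Lipschitz surface of finite positive area. Almost every tangent plane of $W$ is spanned by $X$ and a unit vector $e\in E^s\oplus E^u$. The Jacobians of $\phi_{\pm t}$ on this plane are comparable to $|D\phi_{\pm t}e|$, so their sum is at least $ce^{\mu t}$. Integration gives $2\operatorname{area}W\ge ce^{\mu t}\operatorname{area}W$ for all $t>0$, which is impossible.

Choose finitely many smooth arcs transverse to $\hat v$ whose interiors meet every orbit of $\pi\Lambda$ in bounded time. After a small perturbation they have finitely many intersection points, and these points and the endpoints avoid $\pi\Lambda$. Remove small neighborhoods of the intersection points. This leaves a finite disjoint union $I$ of compact arcs, which we orient.

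Put $Q=I\cap\pi\Lambda$. Near $Q$, the first return map $F$ of $\psi_t$ to $I$ is injective and locally bi-Lipschitz, and the return time $r$ is Lipschitz. The map $x\mapsto\tilde x$ is a bi-Lipschitz conjugacy between $F|_Q$ and the restriction to $\Lambda$ of the return map $\cP$ of $\Sigma\cap\pi^{-1}I$. By (D1) there is $\delta_1>0$ such that every interval $J\subset I$ with endpoints in $Q$ satisfies
\begin{equation}\label{eq:intervals}
|J|\le C\big(\nu^l|F^{-l}J|+\nu^n|F^nJ|\big)\qquad\text{if }|F^kJ|\le\delta_1\text{ for }-l\le k\le n .
\end{equation}
We take $\delta_1$ so small that $F^{\pm1}$ are defined on all such intervals of length at most $\delta_1$.

\smallskip
\noindent\textbf{Step 2: counting intervals.} Consider disjoint open intervals of length at least $\eta$ with endpoints in $Q$. To each of them assign an integer $k$ of least modulus with $|F^kJ|>\delta_1$. By \eqref{eq:intervals}, $|k|\le C|\log\eta|$. Intervals with the same $k$ have disjoint images, so there are at most $|I|/\delta_1$ of them. The family therefore has at most $C|\log\eta|$ members. In particular $Q$ is covered by $C|\log\eta|$ intervals of length $2\eta$, and $Q$ has measure zero.

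A \emph{gap} is a component of $I\setminus Q$ with both endpoints in $Q$. The arcs of $I$ and the gaps of length at least $\eta^2$ divide $Q$ into at most $C|\log\eta|$ pieces, which we call \emph{clusters}. Their convex hulls lie in the $\eta^2$-neighborhood of $Q$. Hence
\begin{equation}\label{eq:clusters}
\text{the sum of the diameters of the clusters is }O(\eta^2|\log\eta|).
\end{equation}

\smallskip
\noindent\textbf{Step 3: stable and unstable gaps.} Call a gap $J$ \emph{stable} if $|F^kJ|\le\delta_1$ for all $k\ge0$, and \emph{unstable} if this holds for all $k\le0$. Any other gap is either longer than $\delta_1$, or belongs to a finite string of iterates between two such long gaps. There are finitely many long gaps, and each starts at most one string. So only finitely many gaps are neither stable nor unstable. Together with the arcs of $I$, they divide $Q$ into finitely many \emph{blocks}.

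Let $J=(x,y)$ be stable. Then \eqref{eq:intervals} gives $|F^kJ|\le C\nu^k|J|$ for $k\ge0$. The number
\[
\beta(J)=\sum_{k\ge0}\big(r(F^kx)-r(F^ky)\big)
\]
therefore satisfies
\begin{equation}\label{eq:asymptotic}
|\beta(J)|\le C|J|,\qquad d(\phi_{s+\beta(J)}\tilde x,\phi_s\tilde y)\le Ce^{-\mu|s|}|J|\quad\text{for }s\ge0 .
\end{equation}
For an unstable gap we obtain in the same way a number $\beta(J)$ satisfying \eqref{eq:asymptotic} for $s\le0$. In both cases (D2) gives
\begin{equation}\label{eq:gapphase}
\vartheta(\tilde y-\tilde x)=\beta(J)+o(|J|).
\end{equation}

The two endpoints of such a gap lie in one static class. Thus, for any $q$, the Lipschitz function $\hh(q,\cdot)+\hh(\cdot,q)$ has zero increment across every gap inside a block. Since $Q$ has measure zero, this function is constant on each block. So each block lies in one class, and there are finitely many classes.

\smallskip
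\noindent\textbf{Step 4: chains and phases.} Let $Q_i=Q\cap\pi\cA_i^*$. Draw an arrow from a cluster $U\subset Q_i$ to a cluster $U'$ if $F(U)$ meets $U'$. By chain transitivity this graph is strongly connected. A shortest path has at most $C|\log\eta|$ arrows, and by \eqref{eq:clusters} it defines a positive $\eta$-chain. This proves (a).

For $x<y$ in one block, let $\beta(x,y)$ be the sum of $\beta(J)$ over the gaps $J\subset(x,y)$. Form a second graph, with vertex set $Q_i$. It has edges $x\to Fx$ of weight $r(x)$, and edges $x\to y$ of weight $\beta(x,y)$ inside blocks. Edges may be run backwards with the opposite weight. This graph is connected.

Let $G_i$ be the closure of the group of weights of closed paths. It is nonzero, because an orbit of $F$ visits some block infinitely often and $\beta$ is bounded. Summing weights along paths from a base point defines $\theta_i(\tilde x)\in\R/G_i$ for $x\in Q_i$. We extend it by $\theta_i(\phi_s\tilde x)=\theta_i(\tilde x)+s$.

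To prove (c), it suffices to realize an edge inside a block by short $\eta$-chains. Cross each cluster by one jump. Cross each gap $J$ of length at least $\eta^2$ by flowing for time $s+\beta(J)$, jumping, and flowing for time $-s$, where $s=\pm C|\log\eta|$. This is allowed by \eqref{eq:asymptotic}. The chain has size $O(|\log\eta|^2)$. By \eqref{eq:clusters} and \eqref{eq:asymptotic}, its duration tends to $\beta(x,y)$.

Finally we prove (b). The map $x\mapsto\tilde x$ is Lipschitz and $Q$ has measure zero. So in a chart $\tilde y-\tilde x$ is the sum of the increments across the gaps in $(x,y)$. Summing \eqref{eq:gapphase} gives $\vartheta(\tilde y-\tilde x)=\beta(x,y)+o(|y-x|)$, which is (b) on the section. Any two nearby points $z,z'$ can be written as $\phi_s\tilde x$ and $\phi_{s'}\tilde y$, with $s$ bounded and $|x-y|+|s-s'|\le Cd(z,z')$. Since $dH(\tilde y-\tilde x)=o(|y-x|)$, the general case follows from \eqref{eq:cocycle}. \qed

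\subsection{Proof of Proposition \ref{prop:gap}}
Suppose that the statement fails. Then there are orbits $w_j$, with $D_j:=D_{w_j}(0)>0$, such that
\[
D_{w_j}\le2D_j\ \text{ on }[-j,j],\qquad A(w_j|_{[-j,j]})\le D_j^2/j .
\]
The actions tend to zero, so $D_j\to0$. We may assume that $w_j(0)$ converges to some $z\in\cA^*$. If $z$ were a fixed point, a limit of $(w_j-z)/D_j$ would be a nonzero bounded solution of the linearized equation, contrary to hyperbolicity. Hence $z\in\Lambda$.

By \eqref{eq:coercive}, $H(w_j)=o(D_j)$. Since $dH\ne0$ on $\Lambda$, there are orbits $w_j'$ in $\Sigma$ with $d(w_j'(s),w_j(s))=o(D_j)$, locally uniformly in $s$. If $\Lambda$ is locally maximal, then \eqref{eq:localmax} gives $D_j\le3Ce^{-\mu n}D_j+o(D_j)$ for every $n$, a contradiction.

Now let $\dim M=2$, and use the notation of Subsection \ref{ss:surface}. Let $\zeta_j$ be the first point of $w_j'|_{[0,\infty)}$ on the cross-section, and let $y_j=\pi\zeta_j$. For fixed $k$, \eqref{eq:follow} shows that $\pi\cP^k\zeta_j=F^ky_j+o(D_j)$. Together with \eqref{eq:lift}, this gives for large $j$
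\begin{gather}
d(\cP^k\zeta_j,\tilde x)\le C\,d(F^ky_j,x)+o(D_j)\qquad(x\in Q),\label{eq:blow1}\\
d(F^ky_j,Q)\le CD_j,\qquad d(y_j,Q)\ge cD_j.\label{eq:blow2}
\end{gather}
Here $C$ does not depend on $k$.

Let $J_j$ be the component of $I\setminus Q$ containing $y_j$, and fix $n$. For large $j$, a point of $Q$ nearest to $F^{\pm n}y_j$ has the form $F^{\pm n}x_j^\pm$, where $x_j^\pm$ is an endpoint of $J_j$ and $|x_j^\pm-y_j|\le C_nD_j$. After passing to a subsequence, independent of $n$, one of two cases occurs.
\begin{itemize}
\item $|J_j|/D_j\to\infty$. Then $x_j^+=x_j^-$ for large $j$, and we call this point $x_j$.
\item $|J_j|/D_j$ is bounded. Then $J_j$ is a stable or unstable gap for large $j$. If it is stable, then $|F^nJ_j|\le C|J_j|$ and we take $x_j=x_j^-$. If it is unstable, we take $x_j=x_j^+$.
\end{itemize}
In both cases $|F^{\pm n}y_j-F^{\pm n}x_j|\le C'D_j$ for both signs, with $C'$ independent of $n$. Now \eqref{eq:blow2}, (D1) and \eqref{eq:blow1} give
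\[
cD_j\le d(\zeta_j,\tilde x_j)\le CC'\nu^nD_j+o(D_j).
\]
This is false for large $n$. \qed

\section{Action Estimates Near the Aubry Set}\label{sec:action}

\subsection{Localization of minimizers}
Call an orbit $w$ \emph{$\vep$-tight} if
\[
A(w|_{[s,s']})\le\hh(\pi w(s),\pi w(s'))+\vep\qquad\text{for all }s<s' .
\]
By \eqref{eq:triangle}, a minimizer for $\hh_t(y,x)$ is $\vep$-tight whenever $\hh_t(y,x)\le\hh(y,x)+\vep$.

\begin{lemma}\label{lem:tight}
Let $w$ be $\vep$-tight on $[0,t]$, with $0\le\vep\le1$. There is a set $B\subset[0,t]$ with at most $C$ elements, containing $0$ and $t$, such that for all $s\in[0,t]$ and $R\ge0$
\begin{equation}\label{eq:tight}
D_w(s)^2\le C\big(e^{-\mu\dist(s,B)}+\vep\big),\qquad
\int_{\{\dist(\cdot,B)\ge R\}}D_w^2\le C\big(e^{-\mu R}+\vep\big).
\end{equation}
A $0$-tight orbit defined on a half-line converges exponentially to one static class.
\end{lemma}

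\begin{proof}
We use the hole-filling iteration of elliptic regularity theory. Fix $\delta$ much smaller than the distances between the classes. Divide $[0,t]$ into intervals of length $T_0$ and a remainder. Call an interval bad if $D_w\ge\delta$ somewhere on it. Each bad interval carries action at least $c$, while $A(w)\le\max\hh+1$. So there are at most $C$ bad intervals. Let $B$ consist of their endpoints together with $0$ and $t$.

Consider a maximal run of good intervals, numbered $1,\dots,N$. Along it $w$ stays near one class. Let $m_k$ be the maximum of $D_w^2$ on the $k$th interval, and let $A_k$ be the action there. For $1<k<N$, Proposition \ref{prop:gap} gives
\[
m_k\le\tfrac14(m_{k-1}+m_k+m_{k+1})+T_0(A_{k-1}+A_k+A_{k+1}).
\]
Put $W_n=\sum_{k=n}^{N+1-n}m_k$. By tightness and \eqref{eq:quadratic},
\[
\sum_{k=n}^{N+1-n}A_k\le C(W_n-W_{n+1})+\vep .
\]
Summing the previous inequality over $n<k<N+1-n$, we get
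\[
W_{n+1}\le\tfrac34W_n+C(W_n-W_{n+1})+C\vep .
\]
Thus $W_{n+1}\le\varrho W_n+\vep$, where $\varrho=(C+\frac34)/(C+1)<1$. Since $W_1\le W_2+2\delta^2$, this bounds $W_1$. Hence $W_n\le C(\varrho^n+\vep)$, which proves \eqref{eq:tight}.

On a half-line there are again finitely many bad intervals, and we let $N\to\infty$ in the last run.
\end{proof}

We record two consequences. The first is the lower bound of Theorem \ref{thm:main}:
\begin{equation}\label{eq:lower}
\hh_t\ge\hh-Ce^{-\mu t}\qquad(t\ge1).
\end{equation}
Indeed, if $\hh_t(y,x)\le\hh(y,x)$, then a minimizer $w$ is $0$-tight. So $D_w(s)^2\le Ce^{-\mu t}$ at some time $s$, for a smaller $\mu$. By \eqref{eq:triangle}, $\hh(y,x)\le\hh_t(y,x)+\hh(\pi w(s),\pi w(s))$, and \eqref{eq:quadratic} bounds the last term.

The second is that
\begin{equation}\label{eq:L1}
\int_0^tD_w=O(1)\quad\text{and}\quad H(w)=O(1/t)\qquad\text{if $w$ is $O(1/t)$-tight on }[0,t].
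\end{equation}
To see this, use the first bound of \eqref{eq:tight} where $\dist(s,B)\le\sqrt t$. Elsewhere use the second bound and the Cauchy--Schwarz inequality. The energy bound follows from $|H(w)|\le CD_w$.

\subsection{Connections of negligible cost}

\begin{lemma}\label{lem:connect}
As $\ell\to\infty$, the following hold uniformly in the points involved.
\begin{enumerate}
\item[\rm(i)] For $x,y\in M$ there is $s\le\ell$ with $\hh_s(y,x)\le\hh(y,x)+\ell^{-3}$.
\item[\rm(ii)] If $z,z'\in\cA_i^*$ and $\ell\in\theta_i(z')-\theta_i(z)$, there is $s=\ell+o(1)$ with $\hh_s(\pi z,\pi z')\le\ell^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\ell^{-5}$. A positive $\eta$-chain projects to a curve once its jumps are filled with unit-speed geodesics. The action of this curve, and the change in duration, are $O(\eta\cdot\text{size})$.

(i) Choose $T\ge\ell$ with $\hh_T(y,x)\le\hh(y,x)+e^{-\ell}$, and let $w$ be a minimizer. By Lemma \ref{lem:tight}, there are at most $C$ intervals on which $D_w\le\eta$ and whose complement has measure $O(\log\ell)$. On each of them, replace $w$ by a chain from Proposition \ref{prop:structure}(a), with one extra jump at each end. The new curve has duration $O(\log\ell)$. Since $\hL\ge0$, its action is at most $A(w)+O(\eta\log\ell)$.

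(ii) Fix $\vep>0$. If $\tau_i>0$, let $g=\tau_i$. Otherwise choose $g\in(0,\vep)$ in the subgroup of Proposition \ref{prop:structure}(c). In both cases there is a short closed chain $z_0,\dots,z_k=z_0$ whose times satisfy $\sum s_j=g+o(1)$.

Choose short positive chains from $z$ to $z_j$ and from $z_j$ to $z$, of durations $\alpha_j$ and $\alpha_j'$, with $\alpha_k=\alpha_0$. Then $\sum s_j=\sum(\alpha_j+s_j-\alpha_{j+1})$, and
\[
\alpha_j+s_j-\alpha_{j+1}=
\begin{cases}
(\alpha_j+s_j+\alpha'_{j+1})-(\alpha_{j+1}+\alpha'_{j+1}),&s_j\ge0,\\
(\alpha_j+\alpha_j')-(\alpha_{j+1}+|s_j|+\alpha'_j),&s_j<0 .
\end{cases}
\]
Each bracket is the duration of a positive closed chain based at $z$. By concatenation we get two short positive closed chains at $z$ whose durations satisfy $p-q=g+o(1)$. After appending a common loop, we may assume that $q\ge1$.

Let $\ell_0$ be the duration of a short positive chain from $z$ to $z'$, and put $N=\lfloor(\ell-\ell_0)/q\rfloor$. Each of the numbers
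\[
\ell_0+Nq+n(p-q),\qquad 0\le n\le N,
\]
is the duration of a positive chain from $z$ to $z'$ of size $O(\ell\log^C\ell)$. For large $\ell$ we have $N(p-q)>q$, so one of these numbers is within $g/2+o(1)$ of $\ell$. If $\tau_i=0$, it is therefore within $\vep$ of $\ell$. If $\tau_i>0$, it is also within $o(1)$ of $\ell+\tau_i\Z$ by \eqref{eq:duration}, and hence within $o(1)$ of $\ell$. The corresponding curve has action $o(\ell^{-3})$. Since $\vep$ is arbitrary, (ii) follows.
\end{proof}

\subsection{Changing the energy}
Extend $Y$ and $a:=a_1$ continuously to a neighborhood of $\Lambda$. For an orbit $w$ in this neighborhood, defined on $[0,N]$ with $N\ge2$ an integer, put
\[
S(w)=\sum_{k=0}^{N-1}a(w(k)).
\]

\begin{lemma}\label{lem:stretch}
For every $\vep>0$ there is $\delta>0$ with the following property. Let $w$ be an orbit of energy $E$ that stays within $\delta$ of $\Lambda$ on $[0,N]$, and let $|\lambda|\le\delta$. Then there is a curve $\gamma_\lambda$ with the same endpoints as $\pi w$ and with duration $N-\lambda S(w)$, such that
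\begin{equation}\label{eq:stretch}
\Big|A(\gamma_\lambda)-A(w)-\Big(\lambda E+\frac{\lambda^2}2\Big)S(w)\Big|\le\lambda^2(\vep N+C).
\end{equation}
Moreover $a_N\ge cN-C$ on $\Lambda$. In particular $\sigma_i>0$.
\end{lemma}

\begin{proof}
The set $\Lambda$ is a graph and has no conjugate points. So $(s,\zeta)\mapsto(s,\pi\zeta,\pi\phi_s\zeta)$ is a $C^1$ diffeomorphism on a neighborhood of $\{1\}\times\Lambda$. Put $s_k=1-\lambda a(w(k))$ and
\[
w_0=w(0),\qquad w_k=\exp_{w(k)}\big(\lambda Y(w(k))\big)\quad(0<k<N),\qquad w_N=w(N).
\]
If $\delta$ is small, then \eqref{eq:cocycle} and uniform continuity give, for $0<k<N-1$,
\[
d(\phi_{s_k}w_k,w_{k+1})\le\vep|\lambda|,\qquad |H(w_k)-E-\lambda|\le\vep|\lambda| .
\]
For $k=0$ and $k=N-1$ the same bounds hold with $C$ in place of $\vep$.

Let $\zeta_k$ be the point near $w_k$ with $\pi\zeta_k=\pi w_k$ and $\pi\phi_{s_k}\zeta_k=\pi w_{k+1}$. Then $d(\zeta_k,w_k)=O(\vep|\lambda|)$, except at the two extreme indices, where it is $O(|\lambda|)$. Let $\gamma_\lambda$ be the concatenation of the arcs $\pi\phi_{[0,s_k]}\zeta_k$. Write $p_k^-$ and $p_k^+$ for its incoming and outgoing momenta at $\pi w_k$. The first variation formula gives
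\begin{align*}
\frac{d}{d\lambda}A(\gamma_\lambda)
&=\sum_{k=0}^{N-1}a(w(k))H(\zeta_k)+\sum_{k=1}^{N-1}\Big\langle p_k^--p_k^+,\frac{d}{d\lambda}\pi w_k\Big\rangle\\
&=(E+\lambda)S(w)+O\big((\vep N+1)|\lambda|\big).
\end{align*}
Integrating and renaming $\vep$, we obtain \eqref{eq:stretch}.

Now let $w$ lie in $\Lambda$, so that $E=A(w)=0$ and $S(w)=a_N(w(0))$. Take $\lambda>0$. All but two arcs of $\gamma_\lambda$ have energy at least $\lambda/2$. By \eqref{eq:coercive}, $A(\gamma_\lambda)\ge c\lambda^2(N-2)$, with $c$ independent of $\vep$. For small $\vep$, \eqref{eq:stretch} then gives the last assertion.
\end{proof}

Cutting an orbit into pieces of large fixed length, we deduce that
\begin{equation}\label{eq:Sbound}
0<S(w)\le(\sigma_i+o(1))N\qquad\text{as }N\to\infty\text{ and }\max_s d(w(s),\cA_i^*)\to0 .
\end{equation}

\begin{lemma}\label{lem:wait}
As $t\to\infty$, uniformly in $z,z'\in\cA_i^*$,
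\[
t\,\hh_t(\pi z,\pi z')\le\frac{\dist\big(t,\theta_i(z')-\theta_i(z)\big)^2}{2\sigma_i}+o(1).
\]
\end{lemma}

\begin{proof}
This is trivial for a fixed point. Otherwise let $t_*$ be a point of $\theta_i(z')-\theta_i(z)$ nearest to $t$, and let $N=\lfloor t-2\sqrt t\rfloor$. Choose $z_*\in\cA_i^*$ with $S:=a_N(z_*)=(\sigma_i+o(1))t$. Choose $\ell_1\in\theta_i(z_*)-\theta_i(z)$ with $\ell_1=\sqrt t+O(1)$. Then $\ell_2=t_*-N-\ell_1$ equals $\sqrt t+O(1)$ and belongs to $\theta_i(z')-\theta_i(\phi_Nz_*)$.

Lemma \ref{lem:connect}(ii) joins $\pi z$ to $\pi z_*$, and $\pi\phi_Nz_*$ to $\pi z'$, in total time $t_*-N+o(1)$ and with action $o(1/t)$. Between these two curves insert the curve $\gamma_\lambda$ of Lemma \ref{lem:stretch} for the orbit of $z_*$. The total duration is $t$ for a value of $\lambda$ with $\lambda S=t_*-t+o(1)$. By \eqref{eq:stretch},
\[
A(\gamma_\lambda)=\frac{\lambda^2S}2+o(1/t)=\frac{(t_*-t)^2}{2\sigma_it}+o(1/t).\qedhere
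\]
\end{proof}

\subsection{Drift of the phase}
Suppose that $\tau_i>0$. For a point $\zeta$ near $\cA_i^*$, select a nearest point $z\in\cA_i^*$ and put $\Theta_i(\zeta)=\theta_i(z)+\vartheta(\zeta-z)$.

\begin{lemma}\label{lem:drift}
As $D=d(\zeta,\cA_i^*)\to0$,
\[
\Theta_i(\phi_1\zeta)=\Theta_i(\zeta)+1+a(\zeta)H(\zeta)+o(D),
\]
and $\Theta_i(\phi_s\zeta)=\Theta_i(\zeta)+s+O(D)$ for $0\le s\le1$.
\end{lemma}

\begin{proof}
The point selected for $\phi_s\zeta$ is within $CD$ of $\phi_sz$. Proposition \ref{prop:structure}(b) and \eqref{eq:cocycle} therefore give
\[
\Theta_i(\phi_s\zeta)=\theta_i(\phi_sz)+\vartheta(\phi_s\zeta-\phi_sz)+o(D)=\Theta_i(\zeta)+s+a_s(z)\,dH(\zeta-z)+o(D).
\]
It remains to note that $dH(\zeta-z)=H(\zeta)+o(D)=O(D)$ and $a(z)=a(\zeta)+o(1)$.
\end{proof}

Consequently, an orbit $w$ that converges exponentially to $\cA_i^*$ as $s\to\pm\infty$ has an \emph{asymptotic phase}
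\[
\theta^\pm(w)=\lim_{s\to\pm\infty}\big(\Theta_i(w(s))-s\big)\in\R/G_i .
\]
If $\tau_i=0$, we let $\theta^\pm(w)$ be the only element of $\R/G_i$.

\section{The Exact Asymptotics}\label{sec:asymptotics}

Fix a point $x_i\in\pi\cA_i^*$ for each $i$.

\subsection{The uniform upper bound}
Given $x$ and $y$, \eqref{eq:through} provides $i$ with $\hh(y,x)=\hh(y,x_i)+\hh(x_i,x)$. Apply Lemma \ref{lem:connect}(i) to both terms, with $\ell=\sqrt t$. For some $t'\in[t-2\sqrt t,t]$ we get
\[
\hh_t(y,x)\le\hh(y,x)+\hh_{t'}(x_i,x_i)+2t^{-3/2}.
\]
Since $\dist(t',G_i)\le\tau_i/2$, Lemma \ref{lem:wait} and \eqref{eq:lower} yield
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}t\,\|h_t-h\|_{C(M\times M)}\le\kappa .
\end{equation}

\subsection{Proof of Theorem \ref{thm:profile}(i)}
Fix $u$ and $x$.

\begin{defn}\label{def:itinerary}
An \emph{itinerary} is a sequence $\xi=(w_0,\dots,w_k)$ of $0$-tight orbits, with $k\ge1$, such that:
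\begin{itemize}
\item $w_0$ is defined on $[0,\infty)$, $w_k$ on $(-\infty,0]$, the others on $\R$, and $\pi w_k(0)=x$;
\item for $1\le j\le k$, the forward end of $w_{j-1}$ and the backward end of $w_j$ converge to the same class $\cA^*_{i_j}$, called a \emph{stop} of $\xi$;
\item $\hu(\pi w_0(0))+\sum_jA(w_j)\le\hu_\infty(x)$.
\end{itemize}
Its set of travel times is the sum of cosets
\[
Z(\xi)=\sum_{j=1}^k\big(\theta^-(w_j)-\theta^+(w_{j-1})\big)\subset\R .
\]
We let $Z_i$ be the closure of the union of the sets $Z(\xi)$ over all itineraries that stop at $\cA_i^*$.
\end{defn}

Clearly $Z_i+G_i=Z_i$. Put $P_x(t)=\min_i\dist(t,Z_i)^2/(2\sigma_i)$. We must show that itineraries exist and that $t\,\cE_u(t,x)=P_x(t)+o(1)$.

\smallskip
\noindent\textbf{Step 1: limits of minimizers.} Let $t_n\to\infty$, and let $w^n$ be an orbit on $[0,t_n]$ that realizes $T^-_{t_n}u(x)$. By \eqref{eq:limsup} it is $O(1/t_n)$-tight. Pass to a subsequence along which the sets $B$ of Lemma \ref{lem:tight} have constant cardinality, and each difference of consecutive elements either stays bounded or tends to infinity. Keep one element from each group at bounded mutual distance. We obtain times $0=b_0^n<\dots<b_k^n=t_n$ with $b_j^n-b_{j-1}^n\to\infty$ and
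\begin{equation}\label{eq:breaks}
D_{w^n}(s)^2\le C\big(e^{-\mu\min_j|s-b_j^n|}+1/t_n\big).
\end{equation}

Along a further subsequence, $w^n(b_j^n+\cdot)$ converges locally uniformly to a $0$-tight orbit $w_j$. By \eqref{eq:breaks}, on $[b^n_{j-1},b^n_j]$ and away from its ends, $w^n$ stays near a single class $\cA^*_{i_j}$, which we may take independent of $n$. Finally, $\hL\ge0$ and $\hu(\pi w^n(0))+A(w^n)\to\hu_\infty(x)$. Hence $\xi=(w_0,\dots,w_k)$ is an itinerary. In particular some $Z_i$ is nonempty, and $P_x$ is bounded.

\smallskip
\noindent\textbf{Step 2: the lower estimate.} It suffices to prove $t_n\cE_u(t_n,x)\ge P_x(t_n)-o(1)$ along this subsequence. If some stop has $\tau_{i_j}=0$, then $Z(\xi)=\R$ and $P_x=0$, so \eqref{eq:lower} is enough. Assume therefore that all $\tau_{i_j}$ are positive. Let $\cA_i^*$ be a stop with the largest shear.

Let $R_n\to\infty$ slowly. For each $j$ take an interval $[\alpha_j,\alpha_j']$ of integer length with
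\[
\alpha_j=b_{j-1}^n+R_n,\qquad |\alpha_j'-(b_j^n-R_n)|\le1 .
\]
Its length tends to infinity, and on it $w^n$ tends uniformly to $\cA^*_{i_j}$. If $R_n$ grows slowly enough, then
\begin{align*}
\Theta_{i_j}(w^n(\alpha_j))&=\theta^+(w_{j-1})+\alpha_j-b_{j-1}^n+o(1),\\
\Theta_{i_j}(w^n(\alpha'_j))&=\theta^-(w_j)+\alpha'_j-b_j^n+o(1).
\end{align*}
Put $E=H(w^n)$, $S_j=S(w^n|_{[\alpha_j,\alpha_j']})$ and $S=\sum S_j$. Sum Lemma \ref{lem:drift} over $[\alpha_j,\alpha'_j]$. By \eqref{eq:L1} the errors add up to $o(1)$, so
\[
\theta^-(w_j)-\theta^+(w_{j-1})=b_j^n-b_{j-1}^n+ES_j+o(1)\pmod{G_{i_j}} .
\]
Adding over $j$ shows that $t_n+ES$ is within $o(1)$ of $Z(\xi)\subset Z_i$. Thus
\begin{equation}\label{eq:mismatch}
|ES|\ge\dist(t_n,Z_i)-o(1).
\end{equation}

Now apply Lemma \ref{lem:stretch} with $\lambda=-E$ on each $[\alpha_j,\alpha_j']$. Recall that $E=O(1/t_n)$ by \eqref{eq:L1}. We obtain a curve with the same endpoints as $\pi w^n$, of duration $t_n+O(1)$ and action $A(w^n)-\frac12E^2S+o(1/t_n)$. By \eqref{eq:lower}, this action is at least $\hh(\pi w^n(0),x)-o(1/t_n)$. Hence
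\[
\cE_u(t_n,x)\ge\tfrac12E^2S-o(1/t_n).
\]
By \eqref{eq:Sbound}, $0<S\le(\sigma_i+o(1))t_n$. Using \eqref{eq:mismatch}, we conclude that
\[
t_n\cE_u(t_n,x)\ge\frac{(ES)^2}{2\sigma_i+o(1)}-o(1)\ge P_x(t_n)-o(1).
\]

\smallskip
\noindent\textbf{Step 3: the upper estimate.} Let $\xi$ be any itinerary, let $i=i_l$ be the index of one of its stops, and let $s\in Z(\xi)$. We claim that
\begin{equation}\label{eq:upper}
t\,\cE_u(t,x)\le\frac{\dist(t,s+G_i)^2}{2\sigma_i}+o(1).
\end{equation}
Since $\R/G_i$ is compact, finitely many such cosets $s+G_i$ approximate $Z_i$ to any accuracy. So \eqref{eq:upper} implies $t\,\cE_u(t,x)\le P_x(t)+o(1)$.

Write $s=\sum s_j$ with $s_j\in\theta^-(w_j)-\theta^+(w_{j-1})$. Fix $\vep>0$, put $R=\sqrt t$, and restrict each $w_j$ to times of modulus at most $R$. These pieces have total duration $2kR$. By Lemma \ref{lem:tight}, the points $w_{j-1}(R)$ and $w_j(-R)$ are within $O(e^{-\mu R})$ of points $z_j,z_j'\in\cA^*_{i_j}$. These satisfy
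\[
\theta_{i_j}(z_j')-\theta_{i_j}(z_j)=s_j-2R+o(1).
\]

The elements of $G_{i_j}$ that lie within $\vep$ of $G_i$ form a relatively dense subset of $\R$. For $j\ne l$, choose such an element $g_j=3R+O(1)$. By Lemma \ref{lem:connect}(ii), we can join $\pi z_j$ to $\pi z_j'$ in time $s_j-2R+g_j+o(1)$ with action $o(1/t)$. Fill the exponentially small jumps with unit-speed geodesics. The time left for the stop $l$ is
\[
t'=t-s+(s_l-2R)-\sum_{j\ne l}g_j+o(1)=t-O(\sqrt t).
\]
It satisfies
\[
\dist\big(t',\theta_i(z_l')-\theta_i(z_l)\big)\le\dist(t,s+G_i)+k\vep+o(1).
\]
Join $\pi z_l$ to $\pi z_l'$ in time $t'$ by Lemma \ref{lem:wait}. The resulting curve has duration $t$ and ends at $x$. The last condition of Definition \ref{def:itinerary} now gives \eqref{eq:upper} up to an error $O(\vep)$, and $\vep$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{thm:profile}(ii) and of Theorem \ref{thm:main}}
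We show that the limit in Theorem \ref{thm:profile}(ii) is
\[
\kappa(u)=\max_i\ \sup_{t\in\R}P_{x_i}(t).
\]
By \eqref{eq:lower}, it suffices to study $e(t)=\max_x\cE_u(t,x)$.

For each $x$, \eqref{eq:through} gives $i$ with $\hu_\infty(x)=\hu_\infty(x_i)+\hh(x_i,x)$. By Lemma \ref{lem:connect}(i), $\cE_u(t,x)\le\cE_u(t-s,x_i)+t^{-3/2}$ for some $s\le\sqrt t$. Hence $\limsup t\,e(t)\le\max_i\sup P_{x_i}$.

Conversely, $e$ is nonincreasing, because $T_s^-$ is monotone, commutes with constants and fixes $u_\infty$. The function $P_{x_i}$ is a minimum of finitely many continuous periodic functions, so it is almost periodic. Given $\vep>0$, each interval $[t,t+C_\vep]$ therefore contains a time $t'$ with $P_{x_i}(t')\ge\sup P_{x_i}-\vep$. Since $e(t)\ge\cE_u(t',x_i)$, we get $\liminf t\,e(t)\ge\sup P_{x_i}-\vep$. So the limit exists. By \eqref{eq:compare} and \eqref{eq:limsup}, it is at most $\kappa$.

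Finally, choose $i$ with $\kappa=\tau_i^2/(8\sigma_i)$. Since $f\in C^{1,1}$, there is $u\in C^\infty(M)$ such that $\hu=u-f$ is nonnegative and vanishes only at $x_i$. Then $\hu_\infty(x_i)=0$. So every itinerary for $(u,x_i)$ starts at $x_i$ and has zero action, and all its orbits lie in $\cA_i^*$. The sum defining $Z(\xi)$ telescopes to $G_i$. Thus
\begin{equation}\label{eq:extremal}
P_{x_i}(t)=\frac{\dist(t,G_i)^2}{2\sigma_i},
\end{equation}
and $\kappa(u)=\kappa$. Together with \eqref{eq:compare}, \eqref{eq:limsup} and \eqref{eq:lower}, this also proves Theorem \ref{thm:main}. \qed

\section{Optimality of the Hypotheses}\label{sec:slow}

We add a potential to Ma\~n\'e's Lagrangian of a vector field. Let $\mathsf v$ be a smooth vector field on $M$, and let $K$ be a hyperbolic set of $\mathsf v$ that contains no zero. Assume that $K$ is the closure of an orbit whose $\alpha$- and $\omega$-limit sets meet. Call $V\in C^\infty(M)$ \emph{admissible} if $V\ge0$, $V^{-1}(0)=K$, and all derivatives of $V$ vanish on $K$. Put
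\[
H_V(x,p)=\tfrac12|p|^2+\langle p,\mathsf v(x)\rangle-V(x),\qquad L_V(x,v)=\tfrac12|v-\mathsf v(x)|^2+V(x).
\]

\begin{proposition}\label{prop:examples}
For admissible $V$, the critical value of $H_V$ is $0$, and its Aubry set is $K\times\{0\}$ and is hyperbolic.
\begin{enumerate}
\item[\rm(i)] If $K$ is locally maximal for $\mathsf v$, then $H_V$ satisfies \eqref{H} for every admissible $V$.
\item[\rm(ii)] Otherwise, for every function $\rho(t)\to0$ there is an admissible $V$ such that $u=0$ satisfies $\|T_t^-u-u_\infty\|_{C(M)}\ge\rho(t)$ for all large $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Lagrangian is nonnegative and vanishes along the orbits of $\mathsf v$ in $K$. So the critical value is $0$. The zero function is a subsolution, strict outside $K$, and hence $\cA^*\subset K\times\{0\}$. The dense orbit can be closed by arbitrarily small jumps near a common limit point. So it lies in $\cA$, and $\cA=K$.

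Over $K\times\{0\}$, the bundle $T\Sigma/\R X$ has the invariant subbundle $TM/\R\mathsf v$, and the quotient is its dual. The linearized flow is hyperbolic on both. A block triangular cocycle with hyperbolic diagonal blocks is hyperbolic, so $\cA^*$ is hyperbolic. By uniqueness, the bracket of (D2) for $\mathsf v$ is also the bracket in $\Sigma$. This proves (i).

Suppose now that $K$ is not locally maximal. Then every neighborhood of $K$ contains a full orbit through some point $y\notin K$. Since $K$ is chain transitive, a long piece of this orbit centered at $y$ can be closed up by a pseudo-orbit in $K$. The shadowing closed orbit stays near $K$ and passes as close to $y$ as we wish, so it is disjoint from $K$. We obtain distinct closed orbits $O_j$, disjoint from $K$, with $\max_{O_j}d(\cdot,K)\to0$.

Choose a smooth $V_0\ge0$ whose zero set is $K\cup\bigcup_jO_j$ and which is flat there. A curve from $K$ to $O_j$ must cross a shell around $O_j$ on which $V_0$ has a positive minimum. On this shell $L_{V_0}\ge c_j|v|$ for some $c_j>0$. So there is $\beta_j>0$ such that all these curves have $L_V$-action at least $\beta_j$, for every $V\ge V_0$.

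Choose $t_j\uparrow\infty$ with $\rho\le\beta_j/2$ on $[t_j,\infty)$. Let $\chi_j\ge0$ be smooth, equal to $1$ on $O_j$, and supported away from $K$ and from the other orbits $O_l$. Put
\[
V=V_0+\sum_j\vep_j\chi_j,\qquad 0<\vep_j\le\frac{\beta_j}{2t_{j+1}},
\]
with $\vep_j$ so small that the series converges in $C^\infty$. Then $V$ is admissible.

Let $u=0$ and $x\in O_j$. Following $O_j$ gives $T_t^-u(x)\le\vep_jt$. On the other hand, \eqref{eq:through} and $h\ge0$ give $u_\infty(x)\ge\min_{q\in K}h(q,x)\ge\beta_j$. So for $t\in[t_j,t_{j+1}]$,
\[
u_\infty(x)-T_t^-u(x)\ge\beta_j/2\ge\rho(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Suspend Smale's horseshoe in a solid torus, and add $\dim M-3$ contracting directions. Embed the result in a chart of $M$, and extend it to a smooth vector field $\mathsf v$. Let $K$ be the union of a closed orbit of the horseshoe and one orbit of the horseshoe homoclinic to it. This set is hyperbolic. It is not locally maximal, since each of its neighborhoods contains other closed orbits. Proposition \ref{prop:examples}(ii) applies.
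\end{proof}

\begin{remark}
When $\kappa=0$, Theorem \ref{thm:main} gives only $o(1/t)$. No better rate holds for all such Hamiltonians. Let $K$ be the whole suspended horseshoe, and change time so that its two branches have return times $1$ and $\omega\in[1,2]$. Then $\kappa=0$ exactly when $\omega$ is irrational. Fix $x\in K$ and a function $\rho(t)=o(1/t)$. For each $N$, the set of $\omega$ such that $h_t(x,x)>\rho(t)$ for some $t>N$ is open. By \eqref{eq:extremal}, it contains all rational $\omega$. By Baire's theorem, some irrational $\omega$ belongs to all these sets. Since $h(x,x)=0$, the error for this $\omega$ exceeds $\rho(t)$ at arbitrarily large times.
\end{remark}

\end{document}
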